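# Fluctuations of Crump–Mode–Jagers trees and the central limit theorem for sublinear preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional central limit theorem and a law of the iterated logarithm for supercritical Crump–Mode–Jagers processes counted with general characteristics, which may depend on all descendants of an individual. We then determine the fluctuations of the family tree stopped at size $n$. This gives a spectral criterion for asymptotic normality of fringe statistics, a problem raised by Holmgren and Janson. We verify the criterion for preferential attachment trees with any subadditive attachment function, in particular $f(k)=k^a$ with $0\le a\le1$. We also show that it fails for some bounded, concave, nondecreasing functions.

## 1. Introduction and results

### 1.1 What was known

Nerman [16] proved the law of large numbers for a Crump–Mode–Jagers (CMJ) process counted with a characteristic. Iksanov, Kolesko and Meiners [9] proved a functional central limit theorem (CLT) and a law of the iterated logarithm (LIL) for Nerman's martingale, which corresponds to one particular characteristic.

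For general characteristics, Janson [13] proved a CLT in the lattice case. Iksanov, Kolesko and Meiners [10] proved a general CLT for characteristics depending on the individual's own life. It was extended to dependence on boundedly many generations by Berzunza Ojeda and Connor [2], and to finitely many types by Kolesko, Kołodziejska and Meiners [14]. See also [3] for certain centered processes. The theorems in [2, 10, 14] concern one deterministic time, and leave open the functional CLT and the LIL. For finite-type Markov branching processes, functional limit theorems are in [12].

Many random trees are CMJ trees stopped at size $n$. The stopping time has fluctuations of order one, so a CLT at deterministic times does not transfer. Holmgren and Janson [7] gave laws of large numbers for fringe statistics of such trees and asked when these are asymptotically normal. Answers were known for special families, such as $m$-ary search trees and linear preferential attachment, where finite Pólya urns apply [8].

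For preferential attachment with a general function $f$, the law of large numbers is due to Rudas, Tóth and Valkó [18]. Degree counts are asymptotically normal for affine $f$ [15, 17]. Eventually constant $f$ can be reduced to a finite urn [4], for which a $\sqrt n$ CLT requires an eigenvalue gap. For the standard sublinear model $f(k)=k^a$, to my knowledge no CLT was known even for the number of leaves. Asymptotic normality of the empirical estimator of $f$ is stated as open in [5, §5.3] and in [4].

### 1.2 Setting

Individuals $u$ of the Ulam–Harris tree have i.i.d. lives. A life includes a point process $\xi$ on $(0,\infty)$ of ages at childbirth, with intensity $\mu$. The root is born at time $0$, and $S(u)$ is the birth time of $u$. Sums run over individuals that are born. Hats denote Laplace transforms, and $m=\hat\mu$. We assume:

**(A)** $\mu$ is absolutely continuous and $m(\alpha)=1$ for some $\alpha>0$. For some $\theta\in(0,\alpha/2)$, the variable $\hat\xi(\theta)=\int e^{-\theta x}\xi(dx)$ has moments of all orders.

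Put $\beta=-m'(\alpha)$. A *root* is a solution of $m(\lambda)=1$ with $\Re\lambda\ge\alpha/2$. By the Riemann–Lebesgue lemma there are finitely many. The root $\alpha$ is simple, and all others have smaller real part.

Let $T(t)$ be the tree of individuals born by time $t$, and let $\mathcal H_t$ be generated by their lives. Let $\mathcal C_t$ be the set of their children born after time $t$. Given $\mathcal H_t$, the subtrees rooted in $\mathcal C_t$ are independent copies of the process [11, Theorem 4.14]. Set
$$W_t=\sum_{u\in\mathcal C_t}e^{-\alpha S(u)},\qquad B_n(z)=\sum_{|u|=n}e^{-zS(u)}.$$
The martingales $W_t$ and $B_n(\alpha)$ converge a.s. and in $L^1$ to the same limit $W$, which is a.s. positive on the survival event $\mathcal S$ (see [9, 16]).

A *characteristic* $\varphi(s)$ is a jointly measurable real function of $s\in\mathbb R$ and of all the lives. Write $\varphi_u$ for the same function of the subtree rooted at $u$, and put
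$$Z^\varphi(t)=\sum_u\varphi_u(t-S(u)),\qquad \bar\varphi(s)=\mathbb E\varphi(s),\qquad a_\varphi=\frac1\beta\int e^{-\alpha s}\bar\varphi(s)\,ds.$$
We call $\varphi$ *regular* if:

- it is càdlàg, it vanishes for $s<0$, and $\varphi(s)$ is $\mathcal H_s$-measurable;
- for some $\theta<\alpha/2$ and every $p<\infty$, $\ \|\sup_{x\le s}|\varphi(x)|\|_p=O(e^{\theta s})$;
- its expected total variation on $(-\infty,s]$ is at most $Ce^{Cs}$ for some $C$.

The main example is $\varphi(s)=F(T(s))1_{s\ge0}$, where $F$ is any function on finite rooted trees with
$$|F(T)|\le C|T|^a\quad\text{for some }a<1/2.\tag{1.1}$$
It is regular by Lemma 2.1(a) below. Here $Z^\varphi(t)=A_F(T(t))$, where $A_F(T)=\sum_{v\in T}F(T^v)$ and $T^v$ is the fringe subtree at $v$. Such *additive functionals* include degree counts, fringe tree counts, numbers of $k$-protected vertices, and the independence and matching numbers.

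The *poles of $\varphi$* are the poles in $\Re z\ge\alpha/2$ of
$$\Phi(z)=\frac{1}{1-m(z)}\int e^{-zs}\bar\varphi(s)\,ds.$$
Let $h_+(t)$ and $h_0(t)$ be the sums of the residues of $e^{zt}\Phi(z)$ in $\Re z>\alpha/2$ and on $\Re z=\alpha/2$, respectively. Call $\varphi$ *noncritical* if $h_0=0$. Define
$$H^\varphi(t)=\lim_{n\to\infty}\sum_{|u|=n}h_+(t-S(u)),\qquad Y^\varphi=Z^\varphi-H^\varphi .$$
We show in Section 2 that $H^\varphi$ exists and is a random exponential polynomial, in which $e^{\alpha t}$ has coefficient $a_\varphi W$. If $\alpha$ is the only root, then $H^\varphi(t)=a_\varphi We^{\alpha t}$.

### 1.3 New results

**Theorem 1.** *Assume (A) and let $\varphi$ be regular.*

*(a) Suppose $\varphi$ is noncritical. There is a continuous, centered, stationary Gaussian process $G$, independent of the branching process, such that*
$$\big(e^{-\alpha(t+s)/2}\,Y^\varphi(t+s)\big)_{s\in\mathbb R}\Longrightarrow\big(\sqrt W\,G(s)\big)_{s\in\mathbb R}\tag{1.2}$$
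*stably in $D(\mathbb R)$ as $t\to\infty$. This holds jointly for finitely many such $\varphi$. Moreover, $\sigma_\varphi^2:=\mathbb EG(0)^2=\lim e^{-\alpha t}\operatorname{Var}Y^\varphi(t)$, and*
$$\limsup_{t\to\infty}\frac{\pm Y^\varphi(t)}{\sqrt{2e^{\alpha t}\log t}}=\sigma_\varphi\sqrt W\quad\text{a.s.}$$

*(b) Otherwise, let $d+1$ be the largest order of a pole on $\Re z=\alpha/2$, and let $c_\lambda$ be the coefficient of $t^de^{\lambda t}$ in $h_0$. Then (1.2) holds with the left side divided by $t^{d+1/2}$, and*
$$\sigma_\varphi^2:=\mathbb EG(0)^2=\frac1{(2d+1)\beta}\sum_\lambda|c_\lambda|^2\,\mathbb E|\hat\xi(\lambda)-1|^2 .$$

As in [7], we measure the size of the tree by a second characteristic $\psi$ with $a_\psi>0$. Put
$$\tau_n=\inf\{t\ge0:Z^\psi(t)\ge n\},\quad c=\frac{a_\varphi}{a_\psi},\quad \varphi^\circ=\varphi-c\psi,\quad D_n=Z^\varphi(\tau_n)-cn .$$
The choice $\psi=1_{[0,\infty)}$ counts vertices. Note that $\varphi^\circ$ has no pole at $\alpha$. If it has other poles, let $\rho$ be their largest real part and $d+1$ the largest order on $\Re z=\rho$.

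**Theorem 2.** *Assume (A), let $\varphi,\psi$ be regular with $a_\psi>0$, and put $\varsigma^2=\sigma_{\varphi^\circ}^2/a_\psi$. Conditionally on $\mathcal S$, the following hold.*

*(i) If $\varphi^\circ$ has no poles, then in $D(0,\infty)$*
$$\big(n^{-1/2}D_{\lfloor nx\rfloor}\big)_{x>0}\Longrightarrow\big(\sqrt{x/a_\psi}\;G(\alpha^{-1}\log x)\big)_{x>0},$$
*where $G$ is the process associated with $\varphi^\circ$. This holds jointly for finitely many such $\varphi$. In particular $D_n/\sqrt n\Rightarrow N(0,\varsigma^2)$. Also,*
$$\limsup_{n\to\infty}\frac{\pm D_n}{\sqrt{2n\log\log n}}=\varsigma\quad\text{a.s.}$$

*(ii) If $\rho=\alpha/2$, then $D_n/\sqrt{n(\alpha^{-1}\log n)^{2d+1}}\Rightarrow N(0,\varsigma^2)$.*

*(iii) If $\rho>\alpha/2$, then $D_n/\sqrt n$ is not tight, and a.s.*
$$D_n=\Big(\frac{\log n}\alpha\Big)^d\sum_{\Re\lambda=\rho}c_\lambda W(\lambda)\Big(\frac n{a_\psi W}\Big)^{\lambda/\alpha}+o\big(n^{\rho/\alpha}\log^dn\big).$$
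*Here $c_\lambda$ is the coefficient of $t^de^{\lambda t}$ in the function $h_+$ of $\varphi^\circ$, and $W(\lambda)=\lim B_n(\lambda)$.*

Suppose that $\hat\xi(\lambda)$ is not a.s. constant for any root with $\Re\lambda=\alpha/2$. Then **$D_n/\sqrt n$ is asymptotically normal if and only if $\varphi^\circ$ has no poles** (zero variance is allowed). If $\alpha$ is the only root, every additive functional satisfying (1.1) is asymptotically normal.

Now let $f:\mathbb N\to(0,\infty)$. The *preferential attachment tree* $\mathcal T_n$ has $n$ vertices and grows from a single vertex. Each new vertex attaches to $v$ with probability proportional to $f(\deg v)$, where $\deg v$ is one plus the number of children of $v$. It equals $T(\tau_n)$ for $\psi=1_{[0,\infty)}$, when $\xi$ consists of the jump times of a pure birth process with rates $f(k)$ started from $1$ [18]. Let $N_k(n)$ count the vertices of degree $k$. Then $N_k(n)/n\to p_k$, where
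$$m(z)=\sum_{n\ge1}\prod_{k=1}^n\frac{f(k)}{f(k)+z},\qquad p_k=\frac\alpha{\alpha+f(k)}\prod_{j<k}\frac{f(j)}{\alpha+f(j)}.\tag{1.3}$$

**Theorem 3.** *(a) Suppose $f(j+k)\le f(j)+f(k)$ for all $j,k$. Then $\alpha$ is the only root, and the conclusions of Theorem 2(i) hold for $A_F(\mathcal T_n)$ for every $F$ satisfying (1.1). For each $K$, the vector*
$$\big(n^{-1/2}(N_k(n)-np_k)\big)_{k\le K}$$
*has a nondegenerate normal limit. So does the normalized number of fringe subtrees isomorphic to any given tree.*

*(b) Let $f$ be any function for which (A) holds. Then $(N_1(n)-e_n)/\sqrt n$ is tight for some constants $e_n$ if and only if $\alpha$ is the only root.*

*(c) Let $f(k)=\min(k,M)+b$. If $b\ge0$, then (a) applies for every $M$. If $-1<b<0$, then for all large $M$ there is no centering for which $(N_1(n)-e_n)/\sqrt n$ is tight.*

Part (a) covers every $f$ for which $f(k)/k$ is nonincreasing, such as $(k+b)^a$ with $b\ge0$ and $0\le a\le1$. By the delta method, the estimator $\sum_{j>k}N_j(n)/N_k(n)$ of [5] is then asymptotically normal. Part (c) exhibits a family in which subadditivity is the exact threshold for the CLT to hold at all truncation levels.

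Assumption (A) requires all moments, whereas the fixed-time theorem of [10] requires only two. We do not prove an LIL in the critical case.

The centered characteristic in Section 2 is modeled on [10, 13], and the renewal equation for the variance is used as in [3]. The Borel–Cantelli scheme follows [1, 9], and the time change follows [12]. The main new ingredients are a bound on all moments by the asymptotic variance (Proposition 3.1), the resulting modulus of continuity (Proposition 4.2), and the spectral gap of Section 7.

## 2. Preliminaries

Fix $\varepsilon\in(0,\alpha/4)$ and put
$$\theta=\alpha/2-\varepsilon,\qquad\gamma=\alpha/2+\varepsilon,\qquad w(s)=\min(e^{\theta s},e^{\gamma s}).$$
We take $\varepsilon$ so small that (A) and the regularity bounds hold with this $\theta$, and that $m(z)\ne1$ for $0<|\Re z-\alpha/2|\le\varepsilon$. The constants $C$, $C_p$ and $\kappa>0$ may change from line to line. **The exponent $\kappa$ never depends on $p$.**

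For independent centered variables and $p\ge2$, we use the Marcinkiewicz–Zygmund inequality in the form
$$\Big\|\sum\zeta_i\Big\|_p\le C_p\Big(\sum\|\zeta_i\|_p^2\Big)^{1/2}.\tag{2.1}$$

**Lemma 2.1.** *(a) For $a>\alpha$ and $p<\infty$, $\|B_n(a)\|_p$ decays geometrically, and $\||T(t)|\|_p\le C_{p,a}e^{at}$. Also $\sup_t\|W_t\|_p<\infty$.*

*(b) Let $\chi$ be a centered characteristic with $\|\chi(s)\|_p\le Ke^{as}$ for all $s\in\mathbb R$, where $a>\alpha/2$ and $p\ge2$. Then the series $Z^\chi(t)$ converges unconditionally in $L^p$, and a.s. when summed by generations. Moreover $\|Z^\chi(t)\|_p\le C_{p,a}Ke^{at}$.*

*Proof.* Condition on the lives in generations below $n$ and apply (2.1). For $a\ge\alpha$ this gives
$$\|B_{n+1}(a)-m(a)B_n(a)\|_{2p}\le C\|B_n(2a)\|_p^{1/2}.$$
Since $\mathbb EB_n(a)=m(a)^n$, geometric decay for all $a>\alpha$ follows by induction over $p=1,2,4,\dots$. Taking $a=\alpha$ then gives $W\in L^p$, and $W_t=\mathbb E[W\mid\mathcal H_t]$. Finally, $|T(t)|\le e^{at}\sum_nB_n(a)$.

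For (b), the same conditioning gives
$$\Big\|\sum_{|u|=n}\chi_u(t-S(u))\Big\|_p\le C_pKe^{at}\|B_n(2a)\|_{p/2}^{1/2},$$
which is summable in $n$. This estimate also holds with both sums restricted to a random set $\mathcal A$, provided that $\{u\in\mathcal A\}$ is determined by the lives of the strict ancestors of $u$. By dominated convergence, the resulting bound tends to zero as $\mathcal A\downarrow\emptyset$. This proves unconditional convergence. It also justifies the regrouping by subtrees used below. ∎

Let $U=\sum_{n\ge0}\mu^{*n}$. Let $P_+(t)$ and $P_0(t)$ be the sums of the residues of $e^{zt}/(1-m(z))$ in $\Re z>\alpha/2$ and on $\Re z=\alpha/2$. The next lemma is classical (cf. [6, Chapter 7]).

**Lemma 2.2.** *On $[0,\infty)$ we have $U(dt)=(P_+(t)+P_0(t))\,dt+\nu(dt)$, where $\int e^{-\theta t}|\nu|(dt)<\infty$.*

*Proof.* Let $\mathfrak A$ be the algebra of functions $k=\text{const}+\hat g$ with $e^{-\theta t}g(t)\in L^1(0,\infty)$. For such $k$ and $\Re\lambda>\theta$, the quotient $(k(z)-k(\lambda))/(z-\lambda)$ is the transform of $-\int_t^\infty e^{\lambda(t-x)}g(x)\,dx$, so it lies in $\mathfrak A$. Hence
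$$k_0(z)=(1-m(z))\prod_\lambda\frac{z+1}{z-\lambda}\in\mathfrak A,$$
where the product runs over the roots with multiplicity.

The function $k_0$ has no zeros in $\Re z\ge\theta$ and tends to $1$ at infinity. By the Paley–Wiener theorem [6, Chapter 2], such a function is invertible in $\mathfrak A$. Multiply $1/k_0$ by the product above, expand in partial fractions, and use the division property repeatedly. This shows that $1/(1-m)$ minus its principal parts at the roots lies in $\mathfrak A$. Invert the Laplace transform. ∎

Two consequences follow. First,
$$e^{-\alpha t}U(dt)=\beta^{-1}1_{t\ge0}\,dt+\nu'(dt),\qquad\int e^{\kappa t}|\nu'|(dt)<\infty.\tag{2.2}$$
Second, the signed measure $R(dt)=U(dt)-P_+(t)\,dt$ on $\mathbb R$ satisfies $\int e^{-\gamma t}|R|(dt)<\infty$.

### Reduction to a centered characteristic

Let $\mathcal K$ be the class of characteristics that vanish on $(-\infty,-1)$ and satisfy $\|\varphi(s)\|_p\le K_pe^{\theta s}$ for all $p$. The value $-1$ is immaterial. The definitions of Section 1.2 extend to $\mathcal K$, and the constants below depend on $\varphi$ only through $(K_p)$.

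For $\varphi\in\mathcal K$ we have $h_+=\bar\varphi*P_+$ and $h_0=\bar\varphi*P_0$. Put
$$y=\bar\varphi*U-h_+=\bar\varphi*R,\qquad \chi=\varphi+y*\xi-y .$$
For $s\ge0$, Lemma 2.2 gives
$$y(s)-h_0(s)=\bar\varphi*\nu(s)-\int_s^\infty\bar\varphi(x)(P_++P_0)(s-x)\,dx=O(e^{\theta s}).$$
For $s<0$, both $h_+(s)$ and $\bar\varphi*U(s)$ are $O(e^{\gamma s})$. Thus
$$|y(s)-h_0(s)1_{s\ge0}|\le Cw(s).\tag{2.3}$$

Since $m/(1-m)$ and $1/(1-m)$ have the same principal parts, $h_+*\mu=h_+$. Therefore $y=\bar\varphi+y*\mu$, so $\chi$ is centered. A bound $|y(s)|\le Ce^{as}$ on $\mathbb R$ implies $|y*\xi(s)|\le Ce^{as}\hat\xi(a)$. Hence $\|\chi(s)\|_p=O(e^{as})$ for every $a\in(\alpha/2,\gamma]$, and
$$\|\chi(s)\|_p\le C_pw(s)\quad\text{if $\varphi$ is noncritical.}\tag{2.4}$$

Summing over generations telescopes:
$$\sum_{|u|<n}\chi_u(t-S(u))=\sum_{|u|<n}\varphi_u(t-S(u))+\sum_{|u|=n}y(t-S(u))-y(t).$$
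For large $n$, all individuals of generation $n$ are born after time $t+1$, so $y$ may be replaced by $-h_+$ in the last sum. By Lemma 2.1(b), the limit defining $H^\varphi(t)$ exists a.s., and
$$Y^\varphi(t)=y(t)+Z^\chi(t)\quad\text{a.s.}\tag{2.5}$$

The functions $\sum_{|u|=n}h_+(\cdot-S(u))$ lie in the finite-dimensional space spanned by the translates of $h_+$. Their coefficients therefore converge a.s., and that of $e^{\alpha t}$ is $a_\varphi B_n(\alpha)\to a_\varphi W$. For $t<-1$, (2.5) reads $H^\varphi(t)=h_+(t)-Z^\chi(t)$. So the coefficients of $H^\varphi$ have all moments, and $\mathbb EH^\varphi=h_+$.

Finally, consider the functions $s^je^{-\lambda s}$, where $\lambda$ is a root and $j$ is less than its multiplicity. They are linearly independent on $(0,1)$. Matching integrals against them, we find for each $\varphi\in\mathcal K$ a real deterministic $g\in C_c^\infty(0,1)$ such that
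$$\varphi-g\text{ has no poles},\qquad\|g\|_\infty\le C\int e^{-(\theta+\varepsilon/2)s}|\bar\varphi(s)|\,ds.\tag{2.6}$$

## 3. Centered characteristics

Call $\chi$ *admissible* if it is centered and $\|\chi(s)\|_p\le K_pw(s)$ for all $s$ and $p$. No path regularity is required. Write $X(t)=e^{-\alpha t/2}Z^\chi(t)$, and let $\mathcal N$ be an independent standard normal variable.

**Proposition 3.1.** *Let $\chi$ be admissible. There is $\sigma\ge0$ for which the following hold, with constants depending on $\chi$ only through $(K_p)$.*

*(a) We have $|\mathbb EX(t)^2-\sigma^2|\le Ce^{-\kappa t}$ for $t\in\mathbb R$, and $\sigma^2\le C\int e^{-\alpha s/2}\|\chi(s)\|_2\,ds$.*

*(b) We have $\|X(t)\|_p\le C_p(\sigma+e^{-\kappa t})$ for $t\ge0$ and all $p<\infty$.*

*(c) For $0\le r\le t$ there is an $\mathcal H_r$-measurable $\Delta$ with $\mathbb E\Delta\le C(e^{-\kappa r}+e^{-\kappa(t-r)})$ such that*
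$$\big|\mathbb E[g(X(t))-g(\sigma\sqrt{W_r}\,\mathcal N)\mid\mathcal H_r]\big|\le\Delta,$$
*simultaneously for all $g$ whose first three derivatives are bounded by $1$.*

*Proof.* Lemma 2.1(b) gives the rough bound
$$\|X(s)\|_p\le C_pe^{\varepsilon s/2},\qquad s\in\mathbb R.\tag{3.1}$$

(a) Let $v(t)=\mathbb EZ^\chi(t)^2$. The subtrees of the root's children are conditionally independent, and their contributions are centered. So $\mathbb E(Z^\chi(t)-\chi(t))^2=v*\mu(t)$, that is,
$$v=q+v*\mu,\qquad q(s)=2\,\mathbb E[\chi(s)Z^\chi(s)]-\mathbb E\chi(s)^2.$$
By (3.1), $|q(s)|\le Ce^{\alpha s-\varepsilon|s|/2}$ and $v*\mu^{*n}(t)\le Ce^{(\alpha+\varepsilon)t}m(\alpha+\varepsilon)^n\to0$. Hence $v=q*U$. By (2.2), $\mathbb EX(t)^2$ is bounded on $\mathbb R$ and converges at an exponential rate to
$$\sigma^2=\frac1\beta\int e^{-\alpha s}q(s)\,ds.$$
The boundedness gives $|q(s)|\le Ce^{\alpha s/2}\|\chi(s)\|_2$, which proves the second claim.

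(b) Split the sum at time $r\ge0$:
$$X(t)=e^{-\alpha t/2}Z^{\chi1_{[t-r,\infty)}}(t)+X^{(r)}(t),\qquad X^{(r)}(t)=\sum_{u\in\mathcal C_r}e^{-\alpha S(u)/2}X_u(t-S(u)).\tag{3.2}$$
Given $\mathcal H_r$, the terms of $X^{(r)}(t)$ are independent and centered. Let $V$ be the conditional variance of their sum. Fix $\kappa_0\in(0,\alpha-\gamma]$ for which (a) holds. Then
$$|V-\sigma^2W_r|\le Ce^{-\kappa_0t}J_r,\qquad J_r:=\sum_{u\in\mathcal C_r}e^{-(\alpha-\kappa_0)S(u)}.$$
Grouping by parents,
$$J_r\le\sum_{S(u)\le r}e^{-(\alpha-\kappa_0)S(u)}\hat\xi_u(\alpha-\kappa_0)\le e^{3\kappa_0r/2}\sum_ue^{-(\alpha+\kappa_0/2)S(u)}\hat\xi_u(\alpha-\kappa_0).$$
Apply (2.2) to the first bound. To the second, apply the conditional Minkowski inequality in each generation and Lemma 2.1(a). This gives
$$\mathbb EJ_r\le Ce^{\kappa_0r},\qquad\|J_r\|_p\le C_pe^{3\kappa_0r/2}.\tag{3.3}$$

Now take $r=t/2$ and, without loss of generality, $p\ge4$. For $s\ge t/2$ we have $w(s)\le e^{-3\varepsilon t/4}e^{(\alpha+\varepsilon)s/2}$. By Lemma 2.1(b), the first term in (3.2) has $L^p$ norm at most $C_pe^{-\varepsilon t/4}$. Rosenthal's inequality and (3.1) give
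$$\mathbb E\big[|X^{(r)}(t)|^p\mid\mathcal H_r\big]\le C_p\big(V^{p/2}+e^{p\varepsilon t/4}e^{-(p/2-1)\alpha t/2}W_r\big).$$
By (3.3), $\|V\|_{p/2}\le C_p(\sigma^2+e^{-\kappa_0t/4})$. The second term in parentheses has mean at most $e^{-p\alpha t/16}$. This proves (b).

Applying (a) and (b) to $\chi1_I$, for a Borel set $I\subset\{|s|\ge L\}$, we obtain
$$\|e^{-\alpha t/2}Z^{\chi1_I}(t)\|_2\le C(e^{-\kappa L}+e^{-\kappa t}).\tag{3.4}$$

(c) By (b) and (3.1), $\sup_{s\in\mathbb R}\|X(s)\|_3<\infty$. So the conditional third absolute moments of the terms of $X^{(r)}(t)$ sum to at most $Ce^{-\alpha r/2}W_r$. Apply Lindeberg's replacement argument conditionally on $\mathcal H_r$, and then compare the two normal laws. This gives (c) with
$$\Delta=\mathbb E\big[|X(t)-X^{(r)}(t)|\mid\mathcal H_r\big]+Ce^{-\alpha r/2}W_r+|V-\sigma^2W_r|.$$
The bound on $\mathbb E\Delta$ follows from (3.3) and (3.4). ∎

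## 4. A modulus of continuity

Put $[\varphi]=\int e^{-\gamma s}\,\mathbb E|\varphi(s)|\,ds$.

**Lemma 4.1.** *For noncritical $\varphi\in\mathcal K$ and $t\ge0$,*
$$e^{-\alpha t/2}\|Y^\varphi(t)\|_p\le C_p\big([\varphi]^{1/6}+e^{-\kappa t}\big).$$

*Proof.* Since $y=\bar\varphi*R$, we have $[\chi]\le[\varphi]+(1+m(\gamma))[y]\le C[\varphi]$. Next, $\|\chi(s)\|_2\le\|\chi(s)\|_1^{1/3}\|\chi(s)\|_4^{2/3}$. With (2.4) and Hölder's inequality, this gives
$$\int e^{-\alpha s/2}\|\chi(s)\|_2\,ds\le C\int\big(e^{-\gamma s}\|\chi(s)\|_1\big)^{1/3}e^{-\varepsilon|s|/3}\,ds\le C[\chi]^{1/3}.$$
Now use Proposition 3.1(a),(b), together with (2.3) and (2.5). ∎

For regular noncritical $\varphi$, put $\tilde Y(t)=e^{-\alpha t/2}Y^\varphi(t)$ and
$$\Omega_n(\delta)=\sup\{|\tilde Y(t)-\tilde Y(t')|:\ t,t'\in[n,n+2],\ |t-t'|\le\delta\}.$$

**Proposition 4.2.** *For all $p<\infty$, $n\ge1$ and $\delta\in(0,1]$, we have $\|\Omega_n(\delta)\|_p\le C_p(\delta^\kappa+e^{-\kappa n})$.*

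*Proof.* The characteristics $\omega_\delta(s)=\sup_{0\le x\le\delta}|\varphi(s+x)-\varphi(s)|$ belong to $\mathcal K$, uniformly in $\delta$. The assumption on total variation gives $\int_{-1}^L\mathbb E\omega_\delta(s)\,ds\le C\delta e^{CL}$. Taking $L$ to be a small multiple of $\log(1/\delta)$, we get
$$\int e^{-(\theta+\varepsilon/2)s}\,\mathbb E\omega_\delta(s)\,ds\le C\big(\delta e^{CL}+e^{-\varepsilon L/2}\big)\le C\delta^\kappa.\tag{4.1}$$

*Increments.* The characteristic $\varphi(\cdot+\delta)-\varphi$ is noncritical and is bounded in absolute value by $\omega_\delta$. Its process $Y$ is $Y^\varphi(\cdot+\delta)-Y^\varphi$. Lemma 4.1 also gives $\|\tilde Y(t)\|_p\le C_p$. Hence
$$\|\tilde Y(t+\delta)-\tilde Y(t)\|_p\le C_p(\delta^\kappa+e^{-\kappa t}).\tag{4.2}$$

*Very short intervals.* Choose $g$ for $\omega_\delta$ as in (2.6). By (4.1), $\|g\|_\infty\le C\delta^\kappa$. Since $\omega_\delta-g$ has no poles,
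$$\sup_{0\le x\le\delta}|Z^\varphi(t+x)-Z^\varphi(t)|\le Z^{\omega_\delta}(t)\le|Y^{\omega_\delta-g}(t)|+C\delta^\kappa|T(t)|.$$
The corresponding oscillation of $H^\varphi$ has $L^p$ norm at most $C_p\delta e^{\alpha t}$. Use Lemma 4.1 and $\||T(t)|\|_p\le C_pe^{2\alpha t}$. We obtain a constant $D$, independent of $p$, such that
$$\Big\|\sup_{0\le x\le\delta}|\tilde Y(t+x)-\tilde Y(t)|\Big\|_p\le C_pe^{-\kappa n}\qquad(t\in[n,n+2],\ \delta\le e^{-Dn}).\tag{4.3}$$

*Chaining.* Let $j_*$ be the least integer with $2^{-j_*}\le e^{-Dn}$. For $0\le j\le j_*$, let $M_j$ be the largest absolute increment of $\tilde Y$ over a dyadic interval of length $2^{-j}$ in $[n,n+2]$. Let $M^*$ be the largest oscillation within such an interval of length $2^{-j_*}$.

For $j\le j_*$ we have $e^{-n}\le C2^{-j/D}$. So (4.2) and (4.3) give, with a smaller $\kappa$,
$$\|M_j\|_p\le C_p2^{j/p-\kappa j},\qquad\|M^*\|_p\le C_p2^{j_*/p-\kappa j_*}.$$
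Dyadic decomposition gives $\Omega_n(\delta)\le2M^*+2\sum M_j$, where the sum is over $j\le j_*$ with $2^{-j}\le\delta+2^{-j_*}$. The claim follows for $p\ge2/\kappa$, and hence for all $p$. ∎

By Markov's inequality with large $p$ and the Borel–Cantelli lemma,
$$\Omega_n(n^{-\eta})\to0\quad\text{a.s., for every }\eta>0.\tag{4.4}$$

## 5. Proof of Theorem 1

### The functional limit in (a)

By (2.3)–(2.5), $\tilde Y(t)=X(t)+O(e^{-\varepsilon t})$, where $X$ comes from an admissible $\chi$ and the error is deterministic. Proposition 3.1(c) with $r=t/2$ shows that $X(t)\Rightarrow\sigma\sqrt W\mathcal N$ stably.

A linear combination $\sum_ib_iX_i(t+s_i)$, for several characteristics and shifts, comes from the admissible characteristic $\sum_ib_ie^{-\alpha s_i/2}\chi_i(\cdot+s_i)$. Its limiting second moment is a nonnegative quadratic form in $(b_i)$, invariant under a common shift of the $s_i$. The Cramér–Wold device gives stable convergence of the finite-dimensional distributions, with $G$ stationary and Gaussian. Proposition 4.2 gives tightness and continuity of the limit.

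### The law of the iterated logarithm

Apply Proposition 3.1(c) to translates of a smooth step function. For every $\mathcal H_r$-measurable $x$, writing $\mathbb P_r=\mathbb P(\cdot\mid\mathcal H_r)$,
$$\mathbb P_r(\sigma\sqrt{W_r}\mathcal N>x+1)-C\Delta\le\mathbb P_r(X(t)>x)\le\mathbb P_r(\sigma\sqrt{W_r}\mathcal N>x-1)+C\Delta.\tag{5.1}$$
Fix $\eta\in(0,1)$.

For the upper bound, take $t_j=j^{1-\eta}$ and $r_j=t_j/2$. By (5.1),
$$\mathbb P\Big(X(t_j)>1+\sigma\sqrt{2(1+\eta)W_{r_j}\log j}\Big)\le j^{-1-\eta}+Ce^{-\kappa t_j},$$
which is summable. Since $t_{j+1}-t_j\le t_j^{-\eta}$, (4.4) controls $\tilde Y$ between the points $t_j$. Letting $\eta\downarrow0$ gives $\limsup\tilde Y(t)/\sqrt{2\log t}\le\sigma\sqrt W$. The same holds for $-\tilde Y$, which settles the case $\sigma W=0$.

For the lower bound, let $\sigma>0$, $t_j=j^{1+\eta}$ and $r_j=(t_{j-1}+t_j)/2$. The variable
$$X_j'=e^{-\alpha t_j/2}\sum_{S(u)\le r_{j+1}}\chi_u(t_j-S(u))$$
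is $\mathcal H_{r_{j+1}}$-measurable, because $\varphi$ is adapted. By (3.4), $\sum_j\mathbb P(|X(t_j)-X_j'|>1)<\infty$. The errors $\Delta$ for the pairs $(r_j,t_j)$ also have summable means, whereas $\sum_j\mathbb P(\mathcal N>\sqrt{2(1-\eta)\log j})=\infty$. So (5.1) gives
$$\sum_j\mathbb P_{r_j}\Big(X_j'>\sigma\sqrt{2(1-\eta)W_{r_j}\log j}-2\Big)=\infty\quad\text{a.s. on }\mathcal S.$$
By Lévy's conditional Borel–Cantelli lemma, infinitely many of these events occur. Thus
$$\limsup_{t\to\infty}\frac{\tilde Y(t)}{\sqrt{2\log t}}\ge\sigma\sqrt{W\,\frac{1-\eta}{1+\eta}}.$$
Let $\eta\downarrow0$, and apply the result to $-\varphi$ as well.

### The critical case (b)

Choose $g$ as in (2.6). By (a), $Y^{\varphi-g}$ is negligible on the scale in (b). So we may assume that $\varphi=g$ is deterministic, smooth and compactly supported, with critical poles of order at most $d+1$.

Now $\chi=y*(\xi-\mu)$ depends only on the root's life. The terms of $Z^\chi$ are therefore orthogonal, and $\mathbb EZ^\chi(t)^2=q*U(t)$ with $q(s)=\mathbb E\chi(s)^2$. By (2.3), $y(s)-h_0(s)=O(e^{\theta s})$ on $\mathbb R$. Hence, in $L^2$ as $s\to\infty$,
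$$\chi(s)=s^d\sum_\lambda c_\lambda e^{\lambda s}(\hat\xi(\lambda)-1)+o(s^de^{\alpha s/2}).$$
Square and integrate using (2.2). The oscillating cross terms are of lower order, so
$$\mathbb EX(t)^2=(\sigma_\varphi^2+o(1))\,t^{2d+1}.\tag{5.2}$$

By Lemma 2.1(b), $\Gamma(t)=\sup_{s\le t}\|X(s)\|_3$ is at most $e^{o(t)}$. Choose $r=r(t)\to\infty$ with $r=o(t)$ and $\Gamma(t)^3e^{-\alpha r/2}\to0$, and use the decomposition (3.2). By (3.3),
$$\mathbb E\sum_{u\in\mathcal C_r,\ S(u)>2r}e^{-\alpha S(u)}\le e^{-2\kappa_0r}\,\mathbb EJ_r\to0.$$
Together with (5.2), this gives $V/t^{2d+1}\to\sigma_\varphi^2W$ in $L^1$.

The first term in (3.2) is $\mathcal H_r$-measurable, so its second moment is $\mathbb EX(t)^2-\mathbb EV=o(t^{2d+1})$. The conditional third absolute moments in $X^{(r)}(t)$ sum to at most $\Gamma(t)^3e^{-\alpha r/2}W_r\to0$. Lindeberg's argument now gives $t^{-d-1/2}X(t)\Rightarrow\sigma_\varphi\sqrt W\mathcal N$ stably. The mean $y(t)=O(t^de^{\alpha t/2})$ is negligible. Applying this to linear combinations of translates of $g$ gives the finite-dimensional limits, as in (a).

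Finally, $(Y^g)'=Y^{g'}$, and both $Y^g(t)$ and $Y^{g'}(t)$ have $L^2$ norm $O(t^{d+1/2}e^{\alpha t/2})$. The normalized processes therefore have bounded expected Sobolev $H^1$ norm on each compact interval. This gives tightness. ∎

The decomposition $\varphi=(\varphi-g)+g$ has two further consequences. For every regular $\varphi$, a.s. as $t\to\infty$,
$$Y^\varphi(t)=O(e^{\gamma t}),\qquad Z^\varphi(t)-Z^\varphi(t-)=o(e^{\alpha t/2}).\tag{5.3}$$
The first follows from the LIL for $\varphi-g$, and from the Sobolev bound and Borel–Cantelli for $g$. The second follows from (4.4) for $\varphi-g$, since $Z^g$ is continuous.

## 6. Proof of Theorem 2

By (5.3), $Z^\psi(t)=a_\psi We^{\alpha t}+O(e^{(\alpha-\kappa)t})$ a.s. Thus, on $\mathcal S$,
$$\tau_n=\frac1\alpha\log\frac n{a_\psi W}+O(n^{-\kappa}).\tag{6.1}$$
Since $Z^\psi(\tau_n-)\le n\le Z^\psi(\tau_n)$, (5.3) also gives $Z^\psi(\tau_n)=n+o(\sqrt n)$. Hence
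$$D_n=H^{\varphi^\circ}(\tau_n)+Y^{\varphi^\circ}(\tau_n)+o(\sqrt n)\quad\text{a.s. on }\mathcal S.\tag{6.2}$$

In cases (i) and (ii), $H^{\varphi^\circ}=0$. Apply Theorem 1 with $t=\alpha^{-1}\log n$. By stability, the convergence holds jointly with $W$ under $\mathbb P(\cdot\mid\mathcal S)$. The limit is continuous, so we may substitute the random times (6.1). In case (i) this gives
$$n^{-1/2}D_{\lfloor nx\rfloor}\Longrightarrow\sqrt{\frac x{a_\psi W}}\,\sqrt W\;G\Big(\frac{\log x-\log(a_\psi W)}\alpha\Big)$$
as processes in $x>0$. Since $G$ is stationary and independent of $W$, the random shift does not change its law. This proves the convergence in (i). The same argument with $x=1$ proves (ii).

By (6.1), every large $t$ lies within $O(e^{-\kappa t})$ of some $\tau_n$. So by (4.4), the limits superior in Theorem 1(a) are unchanged along $(\tau_n)$. Since $We^{\alpha\tau_n}\sim n/a_\psi$ and $\log\tau_n\sim\log\log n$, the LIL in (i) follows.

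In case (iii), $\rho>\gamma$, so $Y^{\varphi^\circ}$ is negligible by (5.3). For $\Re\lambda=\rho$, the coefficient of $t^de^{\lambda t}$ in $H^{\varphi^\circ}$ is $\lim c_\lambda B_n(\lambda)$. The expansion now follows from (6.1) and (6.2).

If $c_\lambda\ne0$, then $W(\lambda)$ has mean $1$ and vanishes off $\mathcal S$. Therefore
$$D_n=n^{\rho/\alpha}(\log n)^d\,\big(Q(\log n)+o(1)\big),\tag{6.3}$$
where $Q$ is a random trigonometric polynomial that is nonzero with positive probability. If $D_n/\sqrt n$ were tight, then $Q(\log n)\to0$ in probability. Since $\log(n+1)-\log n\to0$, we would get $Q(t)\to0$ in probability as $t\to\infty$. But $\min(1,|Q|)$ is almost periodic, and has positive time average whenever $Q\ne0$. By Fubini's theorem this is a contradiction. ∎

## 7. Proof of Theorem 3

Let $K(t)$ be the pure birth process with rates $f(k)$, and write $\mathbb E_k$ when it starts from $k$. Then $\mu(dt)=\mathbb E_1f(K(t))\,dt$. In Steps 1–4, $f$ is subadditive. In Steps 1 and 2, it is also not a multiple of $k$.

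**Step 1: (A) holds.** By Fekete's lemma, $f(k)/k\to f_*:=\inf_kf(k)/k$. For every $a>f_*$, there is an integer $k_0$ with $f(k)\le a(k+k_0)$ for all $k$. Comparison with a Yule process gives $\|K(t)\|_p\le C_pe^{at}$. Hence
$$\hat\xi(z)=z\int_0^\infty e^{-zt}(K(t)-1)\,dt$$
has all moments for each $z>f_*$.

If $f_*=0$, then $m(0+)=\infty$. If $f_*>0$, compare (1.3) with the function $f_*k$, whose transform is $f_*/(z-f_*)$. Since $f(k)\ge f_*k$, with strict inequality for some $k$, we get $m(2f_*)>1$. In both cases $\alpha$ exists and $\alpha>2f_*$, which proves (A).

**Step 2: the spectral gap.** Define the reproductive value of a vertex of degree $k$ by
$$v(k)=\mathbb E_k\int_0^\infty e^{-\alpha t}\,dK(t)=\alpha\int_0^\infty e^{-\alpha t}\,\mathbb E_k[K(t)-k]\,dt.$$
Then $v(1)=m(\alpha)=1$.

We claim that $v$ is subadditive. Take independent copies $K',K''$ started from $j$ and $k$, and construct $K$ from $j+k$ as follows. While $K<K'+K''$, let $K$ move independently. While $K=K'+K''$, let $K$ jump only together with $K'+K''$, accompanying each jump with probability $f(K)/(f(K')+f(K''))\le1$. Then $K$ has the correct rates, and $K\le K'+K''$ at all times. This proves the claim.

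Conditioning on the first jump gives $(\alpha+f(k))v(k)=f(k)(1+v(k+1))$. Since $v(k+1)\le v(k)+1$,
$$\alpha v(k)=f(k)\big(1+v(k+1)-v(k)\big)\le2f(k).\tag{7.1}$$

Let $\Psi(t)=\int_t^\infty e^{-\alpha x}\mu(dx)$. By the Markov property, $\Psi(t)=e^{-\alpha t}\,\mathbb E_1v(K(t))$. So (7.1) yields
$$\ell(t):=-\Psi'(t)-\frac\alpha2\Psi(t)=e^{-\alpha t}\,\mathbb E_1\Big[f(K(t))-\frac\alpha2v(K(t))\Big]\ge0.$$

We finish with a continuous form of the Eneström–Kakeya argument. Since $e^{\alpha t/2}\ell(t)=-(e^{\alpha t/2}\Psi(t))'$ and $\Psi(0)=1$,
$$\int_0^\infty e^{\alpha t/2}\ell(t)\,dt\le1.\tag{7.2}$$
Suppose $\lambda\ne\alpha$ is a root. Then
$$\int_0^\infty e^{(\alpha-\lambda)t}\Psi(t)\,dt=\frac{m(\lambda)-1}{\alpha-\lambda}=0,\qquad\text{so}\qquad\int_0^\infty e^{(\alpha-\lambda)t}\ell(t)\,dt=m(\lambda)=1.$$
As $\Re\lambda\ge\alpha/2$, comparison with (7.2) forces $e^{(\alpha/2-\lambda)t}=1$ on a set of positive Lebesgue measure. Thus $\lambda=\alpha/2$, which is impossible because $m(\alpha/2)>1$. So $\alpha$ is the only root, and Theorem 2(i) applies.

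**Step 3: the linear case.** By scaling, let $f(k)=k$. Then $m(z)=1/(z-1)$ and $\alpha=2$. Here $\hat\xi(z)$ has all moments for $z>\alpha/2$, but (A) fails.

Outside the critical case, which does not occur here, we used the moment assumption below $\alpha/2$ only for Lemma 2.2 and for (2.4) with $s\ge0$. Lemma 2.2 holds because $U(dt)=\delta_0(dt)+e^{2t}dt$.

For (2.4), recall that the birth times of a Yule process form a mixed Poisson process with intensity $\zeta e^xdx$, where $\zeta$ is standard exponential. Given $\zeta$, the variable $y*\xi(s)$ has mean
$$\zeta\,y*\mu(s)=\zeta\,(y-\bar\varphi)(s)=O(\zeta e^{\theta s}).$$
Its $j$-th conditional cumulant, for $j\ge2$, is
$$\zeta\int_0^\infty y(s-x)^je^x\,dx=O(\zeta e^{j\theta s}),$$
because $|y|\le Cw$ and $2\theta>1$. Hence $\|y*\xi(s)\|_p\le C_pe^{\theta s}$, which proves (2.4). So Theorem 2(i) holds in this case too.

**Step 4: nondegeneracy.** Suppose that, for some $L$, $F(T)$ depends only on the root degree when $|T|>L$, and $A_F$ is not constant on trees of size $L$. We show that $\varsigma>0$.

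Let $\mathcal U$ be the set of vertices of $T(t)$ whose fringe subtree has size $L$. These subtrees are disjoint. Condition on $\mathcal U$ and on the lives of all individuals that are neither in $\mathcal U$ nor descended from it. The subtrees at $u\in\mathcal U$ are then independent, and each is distributed as $T(t-S(u))$ conditioned to have size $L$. Moreover, $Z^{\varphi^\circ}(t)$ is the sum of their values of $A_F$ plus a quantity determined by the conditioning. Thus
$$\operatorname{Var}Z^{\varphi^\circ}(t)\ge q_L*U(t),\qquad q_L(s)=\mathbb P(|T(s)|=L)\,\operatorname{Var}\big(A_F(T(s))\bigm||T(s)|=L\big).$$
The function $q_L$ is bounded, and it is positive on $(0,\infty)$ because $f>0$. By (2.2), $\sigma^2_{\varphi^\circ}>0$.

For the count of a given fringe tree, the hypothesis holds for large $L$: compare a star with a path that ends in that tree.

For a combination $\sum_{k\le K}b_kN_k$, suppose it is constant on trees of some large size $L$. Comparing a star with a tree whose only internal vertices are two vertices of degree above $K$ gives $b_1=0$. Comparing a star with a tree whose internal vertices are a large hub and one vertex of degree $k$ then gives $b_k=0$ for $2\le k\le K$. So every nonzero combination has positive limiting variance. This completes (a).

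**Step 5: proof of (b).** If $\alpha$ is the only root, use Theorem 2(i). For the converse, note that the leaf characteristic has $\bar\varphi(s)=e^{-f(1)s}$. The Laplace transform of $\mathbb E\varphi^\circ$ is therefore
$$\frac1{z+f(1)}-\frac\alpha{z(\alpha+f(1))}=\frac{f(1)(z-\alpha)}{z(z+f(1))(\alpha+f(1))}.$$
So every root other than $\alpha$ is a pole of $\varphi^\circ$. Suppose there is one, and let $E$ be the first birth time, which is exponential.

If $\rho=\alpha/2$, then $\hat\xi(\lambda)$ equals $e^{-\lambda E}$ times an independent variable, so it is not a.s. equal to $1$. The variance in Theorem 2(ii) is then positive, which excludes tightness on the scale $\sqrt n$ under any centering.

If $\rho>\alpha/2$, pick $\lambda$ with $\Re\lambda=\rho$ and $c_\lambda\ne0$. We claim that $W(\lambda)W^{-\lambda/\alpha}$ is not a.s. constant. Separating the subtree of the first child gives
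$$W=e^{-\alpha E}(W'+W''),\qquad W(\lambda)=e^{-\lambda E}(W'(\lambda)+W''(\lambda)).$$
Here $E$, $(W',W'(\lambda))$ and $(W'',W''(\lambda))$ are independent. The first pair is a copy of $(W,W(\lambda))$, and $W''>0$. In particular, $W$ has no atoms.

Suppose $W(\lambda)=c'W^{\lambda/\alpha}$ a.s. Then $c'\ne0$, since $\mathbb EW(\lambda)=1$, and
$$(W'+W'')^{\lambda/\alpha}-(W')^{\lambda/\alpha}=W''(\lambda)/c'.$$
For fixed $W''>0$, the left side is a nonconstant analytic function of $W'$. So this event has probability zero, which proves the claim.

For two independent trees, the difference of the polynomials $Q$ in (6.3) is therefore nonzero with positive probability. As in Section 6, the difference of their leaf counts, divided by $\sqrt n$, is not tight. This excludes every deterministic centering.

**Step 6: proof of (c).** For $b\ge0$, $f$ is subadditive. Let $-1<b<0$. Since $f$ is bounded, (A) holds.

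Let $\pi_n(z)$ be the $n$-th product in (1.3), with $\pi_0=1$. For $1\le n<M$,
$$(z-1)\pi_n=(n+b)\pi_{n-1}-(n+1+b)\pi_n.$$
The terms with $n\ge M$ form a geometric series. Summing both parts gives, for $z\ne1$,
$$m(z)=\frac{1+b}{z-1}-\frac{\Pi(z)}{z(z-1)},\qquad\Pi(z):=(M+b)\pi_{M-1}(z).$$
In particular $m(2+b)<1$, so $\alpha<2+b$. For $z\ne1$, the equation $m(z)=1$ is equivalent to
$$z(2+b-z)-\Pi(z)=0.\tag{7.3}$$

As $M\to\infty$, uniformly for $z$ near $1$,
$$\Pi(z)=(1+o(1))\,M^{1-z}\,\frac{\Gamma(1+b+z)}{\Gamma(1+b)},$$
where $\Gamma$ now denotes Euler's gamma function. Put $z=1+x/\log M$. The left side of (7.3) converges to $(1+b)(1-e^{-x})$, locally uniformly in $x\in\mathbb C$. By Hurwitz's theorem, (7.3) has a solution
$$\lambda_M=1+\frac{2\pi i+o(1)}{\log M}.$$
For large $M$ this solution is not real, and $\Re\lambda_M>(2+b)/2>\alpha/2$. Part (b) completes the proof. ∎
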